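\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Lm}{\Lambda}
\newcommand{\lm}{\lambda}
\newcommand{\HS}{H^{S^1}}
\newcommand{\CC}{\overline{C}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\hb}{\hfill$\blacksquare$}

\title{A short proof of the existence of four closed geodesics\\
on positively curved Finsler $4$-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
{\it Let $(S^4,F)$ be a Finsler sphere whose reversibility $\lm<\frac32$ and flag
curvature $K$ satisfy $\frac{25}{9}\left(\frac{\lm}{1+\lm}\right)^2<K\le 1$. Duan and Xie
showed that it carries either at least four prime closed geodesics, or exactly three, all
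non-hyperbolic and at least two irrationally elliptic. They later excluded the second case.
In this paper, we obtain four prime closed geodesics by a direct count. The argument uses
Morse theory and Dirichlet's approximation theorem, and it needs neither symplectic normal
forms nor a common index jump theorem.}
\end{abstract}

{\bf Key words}: Closed geodesic, Finsler sphere, positive flag curvature, mean index,
Morse theory.

{\bf 2020 Mathematics Subject Classification}: 53C22, 58E05, 58E10.

\section{Introduction and main result}

Let $(M,F)$ be a compact Finsler manifold. By a closed geodesic we mean a non-constant
geodesic $c:S^1=\R/\Z\to M$. Its {\it iterates} are the closed geodesics $c^m(t)=c(mt)$,
$m\ge1$, and $c$ is {\it prime} if it is not of the form $d^m$ with $m\ge2$. We identify
closed geodesics which differ by a translation of the parameter, and we write $\Nn(M,F)$
for the number of prime ones. A closed geodesic is {\it hyperbolic} if its linearized
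Poincar\'e map has no eigenvalue on the unit circle. It is {\it irrationally elliptic} if
this map can be deformed in the symplectic group to a direct sum of plane rotations by
irrational multiples of $\pi$, keeping fixed the eigenvalues on the unit circle and their
geometric multiplicities.

Katok \cite{Kat} constructed Finsler metrics with $\Nn(S^n,F)=2[\frac{n+1}{2}]$, and Anosov
\cite{Ano} conjectured that no smaller value occurs. The case $n=2$ is a theorem of Bangert
and Long \cite{BaL}. In higher dimensions many results assume that the flag curvature $K$
is pinched in terms of the {\it reversibility}
\[ \lm=\max\{F(-X)\mid X\in TM,\ F(X)=1\}, \]
following Rademacher \cite{Rad04,Rad07}. When $\left(\frac{\lm}{1+\lm}\right)^2<K\le1$,
Wang \cite{WanA} confirmed the conjecture for bumpy metrics, and Duan \cite{Dua15,Dua16}
obtained $\Nn(S^n,F)\ge3$ for $n\ge3$ with no non-degeneracy assumption. Under the same
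pinching, Dong and Duan \cite{DD} recently found four prime closed geodesics on $S^4$,
provided that two irrationally elliptic ones exist. The subject of this paper is the
following theorem of Duan and Xie.

\medskip

{\bf Theorem 1.1.} (Theorem 1.1 of \cite{DX22}) {\it Let $F$ be a Finsler metric on $S^4$
such that
\begin{equation}\label{pinch}
\frac{25}{9}\left(\frac{\lm}{1+\lm}\right)^2<K\le1,\qquad \lm<\frac32 .
\end{equation}
Then either $\Nn(S^4,F)\ge4$, or $\Nn(S^4,F)=3$, the three prime closed geodesics are
non-hyperbolic, and at least two of them are irrationally elliptic.}

\medskip

In \cite{DX24} the same authors proved, as the case $n=4$ of a result on $S^n$, that the
first alternative always holds. We give a short proof of this stronger statement. The
curvature enters only through the bound $\hat i(c)>5$ for the mean index of a closed
geodesic $c$, so we state the result as follows.

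\medskip

{\bf Theorem 1.2.} {\it If $\hat i(c)>5$ for every prime closed geodesic $c$ on a Finsler
sphere $(S^4,F)$, then $\Nn(S^4,F)\ge4$.}

\medskip

The idea is to count iterates in two ways. Suppose that there are $p<\infty$ prime closed
geodesics. By Dirichlet's theorem there is a multiple $T$ of $12$ such that each of them has
an iterate with mean index close to $T$. Since their mean indices exceed $5$, only this
iterate and its two neighbours can have local homology in the degrees from $T-7$ to $T+7$.
On the other hand, the topology of the loop space requires two closed geodesics for each of
the five sets of degrees
\[ \{T-7,T-5\},\quad \{T-3\},\quad \{T-1,T+1\},\quad \{T+3\},\quad \{T+5,T+7\}, \]
and no closed geodesic can serve two of these sets. Hence $3p\ge10$.

\medskip

{\bf Remark 1.3.} (i) The closest earlier work is \cite{DX24}, which contains the simplest
previous proof of Theorem 1.1 known to us. Like \cite{DX22}, it uses Long's normal forms and
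precise iteration formulae \cite{Lon}, the enhanced common index jump theorem of \cite{DLW},
and a special closed geodesic supplied by \cite{Dua15,Dua16}. It also uses the
Fadell--Rabinowitz index theory of \cite{Rad94}. None of these results is assumed here.

(ii) From \cite{DX22,DX24} we take the plan of examining neighbouring iterates near a degree
where the Betti number is $2$, with the help of $\hat i>5$ and Lemma 2.1(ii) below.
Simultaneous approximation of mean indices is already part of the common index jump theorem
of Long and Zhu \cite{LoZ}. What is new is the symmetric count over five sets of degrees.
For this count the mean indices alone are enough, no special closed geodesic has to be found
first, and there are no cases to distinguish.

(iii) Everything in Section 2 is known. We quote only standard Morse theory and Rademacher's
comparison estimate, on which the earlier proofs also rest, and we prove the remaining
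statements.

\medskip

Throughout, $\N$ is the set of positive integers, $[a]$ is the integer part of $a$, and all
homology and cohomology groups are singular with coefficients in $\Q$.

\section{Morse theory and mean indices of closed geodesics}

\subsection{Equivariant Morse theory on $S^4$}

Let $\Lm$ be the Hilbert manifold of $H^1$-loops in $S^4$, on which $S^1$ acts by translating
the parameter. The energy $E(\gamma)=\frac12\int_0^1F(\dot\gamma)^2dt$ is invariant, and its
critical orbits of positive energy are the orbits $S^1\cdot c$ of closed geodesics. Put
$\Lm^a=\{E\le a\}$ and $\Lm(c)=\{E<E(c)\}$, so that $\Lm^0$ consists of the constant loops.
Let $i(c)$ be the index of the Hessian $E''(c)$, and let $\nu(c)+1$ be the dimension of its
kernel. We call
\[ J(c)=[\,i(c),\ i(c)+\nu(c)\,] \]
the {\it index interval} of $c$.

For a pair $(X,A)$ of $S^1$-spaces let
$\HS_*(X,A)=H_*(X\times_{S^1}ES^1,A\times_{S^1}ES^1)$. Denote by $D$ the cap product with
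the Euler class of the circle bundle $X\times ES^1\to X\times_{S^1}ES^1$. It commutes with
the homomorphisms induced by equivariant maps, and it appears in the exact Gysin sequence
\begin{equation}\label{gysin}
H_q(X,A)\longrightarrow \HS_q(X,A)\stackrel{D}{\longrightarrow}\HS_{q-2}(X,A).
\end{equation}

In this subsection we assume that $\Nn(S^4,F)<\infty$. Then the orbit of every closed
geodesic $c$ is an isolated critical orbit, and its {\it critical module} is
\[ \CC_*(E,c)=\HS_*\bigl(\Lm(c)\cup S^1\cdot c,\ \Lm(c)\bigr). \]
We say that $c$ is {\it visible in degree $q$} if $\CC_q(E,c)\ne0$.

By excision, $\CC_*(E,c)$ can be computed inside an invariant tubular neighbourhood $U$ of
the orbit $S^1\cdot c\cong S^1/\Z_m$, where $m$ is the multiplicity of $c$. The isotropy
groups in $U$ are finite, so our definition agrees with the usual one by quotient spaces.
Moreover $U\times_{S^1}ES^1\simeq B\Z_m$ and $H^2(B\Z_m;\Q)=0$. Thus the Euler class
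vanishes over $U$, and
\begin{equation}\label{Dloc}
D=0\quad\text{on}\quad \CC_*(E,c).
\end{equation}

\medskip

{\bf Lemma 2.1.} (\cite{GM}; for Finsler metrics, Satz 6.11 and Satz 6.13 of \cite{Rad92},
cf.\ also Section 3 of \cite{BaL}) {\it Suppose that $c$ is visible in degree $q$.

(i) Then $q\in J(c)$.

(ii) If $q$ is an endpoint of $J(c)$, then $\CC_q(E,c)\cong\Q$ and $c$ is visible in no
other degree.}

\medskip

The two endpoints correspond to $c$ being a local minimum or a local maximum of $E$ on its
$\nu(c)$-dimensional characteristic manifold.

The positive critical values of $E$ form a sequence $\kappa_1<\kappa_2<\cdots$ tending to
infinity. Choose $a_l\in(\kappa_l,\kappa_{l+1})$, and put $X_0=\Lm^0$, $X_l=\Lm^{a_l}$ for
$l\in\N$, and $X_\infty=\Lm$. The deformation lemmas of Morse theory (cf.\ Chapter I of
\cite{Cha} and Section 6 of \cite{Rad92}) give isomorphisms
\begin{equation}\label{level}
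\HS_*(X_l,X_{l-1})\ \cong\ \HS_*(X_l,\{E<\kappa_l\})\ \cong
\bigoplus_{E(c)=\kappa_l}\CC_*(E,c),\qquad l\in\N .
\end{equation}
They are induced by inclusions, so they commute with $D$. The exact sequences of triples,
and a direct limit if $s=\infty$, then give the Morse inequalities
\begin{equation}\label{morse}
\dim\HS_q(X_s,X_r)\ \le\sum_{S^1\cdot c\,\subset\, X_s\setminus X_r}\dim\CC_q(E,c),
\qquad 0\le r\le s\le\infty .
\end{equation}

\medskip

{\bf Lemma 2.2.} (cf.\ \cite{Zil}, \cite{Hin} and \cite{Rad89}) {\it Let
$b_q=\dim\HS_q(\Lm,\Lm^0)$. For every $k\in\N$ we have $b_{6k+1}=1$ and $b_{6k+3}=2$, and
$D$ is injective on $\HS_{6k+1}(\Lm,\Lm^0)$.}

\medskip

{\bf Proof.} The pair $(\Lm,\Lm^0)$ does not depend on the metric, so we may use the round
one. Its critical sets of positive energy are the non-degenerate critical manifolds $B_k$ of
$k$-fold great circles, $k\in\N$, and $B_k$ has index $6k-3$. Each $B_k$ is a copy of the
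unit tangent bundle of $S^4$, which is simply connected and has the rational homology of
$S^7$. The circle acts on $B_k$ with finite isotropy. The quotient is the Grassmannian of
oriented planes in $\R^5$, whose homology is $\Q$ in degrees $0,2,4,6$ and zero otherwise.

By the Thom isomorphism, the $k$-th critical level has one equivariant homology generator in
each of the degrees $6k-3$, $6k-1$, $6k+1$, $6k+3$, and no others. These degrees are all odd,
so all connecting homomorphisms vanish, and the values of $b_q$ follow. The ordinary homology
of the $k$-th level lies in the degrees $6k-3$ and $6k+4$. Hence $H_q(\Lm,\Lm^0)=0$ whenever
$q\equiv1 \pmod 6$, and (\ref{gysin}) gives the injectivity. \hb

\medskip

The next lemma is a special case of the Lusternik--Schnirelmann principle for the operator
$D$, cf.\ \cite{Rad94}, \cite{WanB} and \cite{GG}.

\medskip

{\bf Lemma 2.3.} {\it For every $k\in\N$ there are at least two closed geodesics, not
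necessarily prime, each of which is visible in degree $6k-1$ or in degree $6k+1$.}

\medskip

{\bf Proof.} Let $q=6k+1$. By Lemma 2.2 there is $z\in\HS_q(\Lm,\Lm^0)$ with $Dz\neq0$, and
by (\ref{morse}) some closed geodesic $c$ is visible in degree $q$. Let $E(c)=\kappa_l$, and
suppose that no other closed geodesic is visible in degree $q$ or $q-2$. Then (\ref{morse})
gives
\[ \HS_q(\Lm,X_l)=0,\qquad \HS_{q-2}(X_{l-1},\Lm^0)=0 . \]
By the first equality, $z$ is the image of some $y\in\HS_q(X_l,\Lm^0)$. By the second, the
natural map $\rho:\HS_*(X_l,\Lm^0)\to\HS_*(X_l,X_{l-1})$ is injective in degree $q-2$. But
$\rho(Dy)=D\rho(y)=0$ by (\ref{Dloc}) and (\ref{level}). Hence $Dy=0$ and so $Dz=0$, a
contradiction. \hb

\subsection{Mean indices of closed geodesics}

For every closed geodesic $c$ the {\it mean index} $\hat i(c)=\lim_{m\to\infty}i(c^m)/m$
exists (cf.\ \cite{Bot} and \cite{Rad92}). By its definition, $\hat i(c^m)=m\,\hat i(c)$. We
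need only one further fact about iteration. Its proof is the classical comparison with the
fixed endpoint problem (cf.\ \cite{BTZ}).

\medskip

{\bf Lemma 2.4.} (cf.\ Theorem 10.1.2 of \cite{Lon}) {\it Every closed geodesic $c$ on
$(S^4,F)$, prime or not, satisfies $J(c)\subset[\,\hat i(c)-3,\ \hat i(c)+3\,]$.}

\medskip

{\bf Proof.} Consider the index form of $c^m$ on the space $V_m$ of periodic $H^1$ vector
fields along $c^m$ which are normal to $c^m$. Its kernel consists of the periodic normal
Jacobi fields, so $\nu(c^m)\le6$. For a closed subspace $W\subset V_m$, let $\mu(W)$ and
$\bar\mu(W)$ be the largest dimensions of subspaces of $W$ on which the form is negative
definite and negative semi-definite, respectively. Then $\mu(V_m)=i(c^m)$ and
$\bar\mu(V_m)=i(c^m)+\nu(c^m)$. On passing to a subspace of codimension $r$, neither number
increases and each drops by at most $r$.

Let $W_m\subset V_m$ consist of the fields which vanish at
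$t=0,\frac1m,\dots,\frac{m-1}{m}$. It has codimension $3m$. Up to a positive factor, the
form on $W_m$ is the orthogonal sum of $m$ copies of the form on $W_1$. Therefore
\begin{align*}
i(c^m)&\ \le\ \mu(W_m)+3m\ =\ m\,\mu(W_1)+3m\ \le\ m\,(i(c)+3),\\
i(c^m)+6&\ \ge\ \bar\mu(W_m)\ =\ m\,\bar\mu(W_1)\ \ge\ m\,(i(c)+\nu(c)-3).
\end{align*}
Divide by $m$ and let $m\to\infty$. \hb

\medskip

The following estimate of Rademacher combines his lower bound $\pi(1+\frac1\lm)$ for the
length of a closed geodesic \cite{Rad04} with the Morse--Schoenberg comparison theorem.

\medskip

{\bf Lemma 2.5.} (Lemma 2 of \cite{Rad07}) {\it If the flag curvature of $(S^n,F)$ satisfies
$\left(\frac{\lm}{1+\lm}\right)^2<\delta\le K\le1$ for a constant $\delta$, then every
closed geodesic $c$ has $\hat i(c)\ge(n-1)\sqrt\delta\,\frac{1+\lm}{\lm}$.}

\section{An index estimate and proofs of Theorems 1.1 and 1.2}

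\subsection{An index estimate for iterated closed geodesics}

Theorem 1.2 is trivial if $\Nn(S^4,F)=\infty$, so we work under the following assumption.

\medskip

{\bf (F)} {\it The prime closed geodesics on $(S^4,F)$ are $c_1,\dots,c_p$, and
$\alpha_j:=\hat i(c_j)>5$ for $1\le j\le p$.}

\medskip

{\bf Lemma 3.1.} {\it Under (F), there is $T\in12\N$ with the following properties.

(i) If an index interval $J(c)$ contains $T-3$ or $T+3$, then that number is an endpoint of
$J(c)$.

(ii) At most $3p$ closed geodesics have an index interval which meets $[T-7,T+7]$.}

\medskip

{\bf Proof.} Fix $\epsilon\in(0,1)$ with $\alpha_j-\epsilon>5$ for all $j$. Dirichlet's
simultaneous approximation theorem, applied to the numbers $12/\alpha_j$, gives $N\in\N$ and
integers $m_1,\dots,m_p$ with $|12N/\alpha_j-m_j|<\epsilon/\alpha_j$ for all $j$. Put
$T=12N$, so that $|m_j\alpha_j-T|<\epsilon$.

Every closed geodesic has the form $c=c_j^{m_j+r}$ with $r\in\Z$, and then
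$|\hat i(c)-T-r\alpha_j|<\epsilon$. Thus $|\hat i(c)-T|<1$ if $r=0$, while $\hat i(c)>T+5r$
if $r\ge1$, and $\hat i(c)<T-5|r|$ if $r\le-1$. The endpoints of $J(c)$ are integers, so
Lemma 2.4 yields
\begin{equation}\label{windows}
J(c_j^{m_j+r})\subset
\begin{cases}
(-\infty,\ T-5|r|+2\,], & r\le-1,\\
[\,T-3,\ T+3\,], & r=0,\\
[\,T+5r-2,\ +\infty), & r\ge1 .
\end{cases}
\end{equation}
In particular every index interval lies in one of $(-\infty,T-3]$, $[T-3,T+3]$ and
$[T+3,+\infty)$, which proves (i). If $|r|\ge2$, it lies in $(-\infty,T-8]$ or in
$[T+8,+\infty)$. So only the values $r=-1,0,1$ can occur in (ii). \hb

\subsection{Proofs of Theorems 1.1 and 1.2}

{\bf Proof of Theorem 1.2.} Assume (F), take $T$ from Lemma 3.1, and put
\begin{gather*}
G_1=\{T-7,T-5\},\qquad G_2=\{T-3\},\qquad G_3=\{T-1,T+1\},\\
G_4=\{T+3\},\qquad G_5=\{T+5,T+7\}.
\end{gather*}
For $1\le s\le5$, let $\V_s$ be the set of closed geodesics, prime or not, which are visible
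in some degree belonging to $G_s$.

\medskip

{\bf Claim 1:} {\it Each $\V_s$ has at least two elements.}

\medskip

Since $T\in12\N$, each of $G_1,G_3,G_5$ has the form $\{6k-1,6k+1\}$ with $k\in\N$. For
these sets the claim is Lemma 2.3. Now let $q=T\pm3$. Then $q=6k+3$ with $k\in\N$, so
Lemma 2.2 and (\ref{morse}) give
\[ \sum_c\dim\CC_q(E,c)\ \ge\ b_q=2 . \]
If $c$ is visible in degree $q$, then $q$ is an endpoint of $J(c)$ by Lemma 2.1(i) and
Lemma 3.1(i), and so $\dim\CC_q(E,c)=1$ by Lemma 2.1(ii). Hence the sum has at least two
non-zero terms.

\medskip

{\bf Claim 2:} {\it The sets $\V_1,\dots,\V_5$ are pairwise disjoint.}

\medskip

Suppose that $c$ is visible in degrees $q<q'$ which belong to different sets $G_s$. Then
$[q,q']$ contains one of the numbers $T\pm3$, and $[q,q']\subset J(c)$ by Lemma 2.1(i). By
Lemma 3.1(i) this number is an endpoint of $J(c)$, so it equals $q$ or $q'$. Thus $c$ is
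visible at an endpoint of $J(c)$ and also in a second degree, contrary to Lemma 2.1(ii).

\medskip

By the two claims, at least ten closed geodesics are visible in degrees belonging to
$[T-7,T+7]$. By Lemma 2.1(i) and Lemma 3.1(ii) there are at most $3p$ of them. Hence
$3p\ge10$, that is, $p\ge4$. \hb

\medskip

{\bf Proof of Theorem 1.1.} The space of flags is compact, so $K$ attains its minimum
$\delta$, and (\ref{pinch}) gives $\sqrt\delta>\frac53\cdot\frac{\lm}{1+\lm}$. By Lemma 2.5,
every closed geodesic $c$ satisfies
\[ \hat i(c)\ \ge\ 3\sqrt\delta\,\frac{1+\lm}{\lm}\ >\ 5 . \]
Theorem 1.2 now gives $\Nn(S^4,F)\ge4$. So the first alternative of Theorem 1.1 holds for
every metric satisfying (\ref{pinch}). \hb

\begin{thebibliography}{Wan12b}

\bibitem[Ano74]{Ano} D. V. Anosov, Geodesics in Finsler geometry. {\it Proc. I.C.M.}
(Vancouver, 1974), Vol. 2, 293--297; {\it Amer. Math. Soc. Transl.} 109 (1977), 81--85.

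\bibitem[BTZ82]{BTZ} W. Ballmann, G. Thorbergsson and W. Ziller, Closed geodesics on
positively curved manifolds. {\it Ann. of Math.} 116 (1982), 213--247.

\bibitem[BL10]{BaL} V. Bangert and Y. Long, The existence of two closed geodesics on every
Finsler 2-sphere. {\it Math. Ann.} 346 (2010), 335--366.

\bibitem[Bot56]{Bot} R. Bott, On the iteration of closed geodesics and the Sturm
intersection theory. {\it Comm. Pure Appl. Math.} 9 (1956), 171--206.

\bibitem[Cha93]{Cha} K. C. Chang, Infinite Dimensional Morse Theory and Multiple Solution
Problems. Birkh\"auser, Boston, 1993.

\bibitem[DD26]{DD} G. Dong and H. Duan, Multiplicity and non-hyperbolicity of closed
geodesics on pinched Finsler spheres. arXiv:2611.39404.

\bibitem[Dua15]{Dua15} H. Duan, Non-hyperbolic closed geodesics on positively curved Finsler
spheres. {\it J. Funct. Anal.} 269 (2015), 3645--3662.

\bibitem[Dua16]{Dua16} H. Duan, Two elliptic closed geodesics on positively curved Finsler
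spheres. {\it J. Differential Equations} 260 (2016), 8388--8402.

\bibitem[DLW16]{DLW} H. Duan, Y. Long and W. Wang, The enhanced common index jump theorem
for symplectic paths and non-hyperbolic closed geodesics on Finsler manifolds. {\it Calc.
Var. Partial Differential Equations} 55 (2016), Art. 145.

\bibitem[DX22]{DX22} H. Duan and D. Xie, Multiplicity and stability of closed geodesics on
positively curved Finsler $4$-spheres. arXiv:2207.02405.

\bibitem[DX24]{DX24} H. Duan and D. Xie, On the minimal number of closed geodesics on
positively curved Finsler spheres. arXiv:2406.15705.

\bibitem[GG20]{GG} V. L. Ginzburg and B. Z. G\"urel, Lusternik--Schnirelmann theory and
closed Reeb orbits. {\it Math. Z.} 295 (2020), 515--582.

\bibitem[GM69]{GM} D. Gromoll and W. Meyer, On differentiable functions with isolated
critical points. {\it Topology} 8 (1969), 361--369.

\bibitem[Hin84]{Hin} N. Hingston, Equivariant Morse theory and closed geodesics.
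{\it J. Diff. Geom.} 19 (1984), 85--116.

\bibitem[Kat73]{Kat} A. B. Katok, Ergodic perturbations of degenerate integrable Hamiltonian
systems. {\it Math. USSR-Izv.} 7 (1973), 535--571.

\bibitem[Lon02]{Lon} Y. Long, Index Theory for Symplectic Paths with Applications. Progress
in Math. 207, Birkh\"auser, 2002.

\bibitem[LZ02]{LoZ} Y. Long and C. Zhu, Closed characteristics on compact convex
hypersurfaces in $\R^{2n}$. {\it Ann. of Math.} 155 (2002), 317--368.

\bibitem[Rad89]{Rad89} H.-B. Rademacher, On the average indices of closed geodesics.
{\it J. Diff. Geom.} 29 (1989), 65--83.

\bibitem[Rad92]{Rad92} H.-B. Rademacher, Morse-Theorie und geschlossene Geod\"atische.
{\it Bonner Math. Schriften} 229 (1992).

\bibitem[Rad94]{Rad94} H.-B. Rademacher, The Fadell--Rabinowitz index and closed geodesics.
{\it J. London Math. Soc.} 50 (1994), 609--624.

\bibitem[Rad04]{Rad04} H.-B. Rademacher, A sphere theorem for non-reversible Finsler
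metrics. {\it Math. Ann.} 328 (2004), 373--387.

\bibitem[Rad07]{Rad07} H.-B. Rademacher, Existence of closed geodesics on positively curved
Finsler manifolds. {\it Ergodic Theory Dynam. Systems} 27 (2007), 957--969.

\bibitem[Wan12a]{WanA} W. Wang, On a conjecture of Anosov. {\it Adv. Math.} 230 (2012),
1597--1617.

\bibitem[Wan12b]{WanB} W. Wang, Existence of closed geodesics on Finsler $n$-spheres.
{\it Nonlinear Anal.} 75 (2012), 751--757.

\bibitem[Zil77]{Zil} W. Ziller, The free loop space of globally symmetric spaces.
{\it Invent. Math.} 41 (1977), 1--22.

\end{thebibliography}

\end{document}
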